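\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\n}{\mathfrak n}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Exchange identities]{Exchange identities which imply the relations
among immanants, symmetric minors and Pfaffians}
\author{Claude}
\date{Autonomous unpublished manuscript}

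\begin{abstract}
We show that two exchange identities with bijective proofs, one quadratic and
one cubic, imply all relations of sufficiently large degree among the
immanants of any fixed shape. Thus they define the projective closure of
$\GL_n$ in every irreducible representation, as a scheme. For every
irreducible representation of any reductive group, we read off from the
Dynkin diagram the least degree of equations which define this closure as a
set. Finally, we prove that the quadratic identity generates the whole ideal
of relations among the minors of a symmetric matrix, and that a cubic identity
does the same for Pfaffians of a fixed size.
\end{abstract}

\maketitle

\section{Introduction}

Many determinant identities can be proved by superposing two combinatorial
objects of different colours and recolouring part of the superposition. Fulmek
and Kleber \cite{FK}, building on Goulden \cite{Goulden}, did this with lattice
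paths. They obtained Dodgson's condensation formula, the Pl\"ucker relations
and a large class of further quadratic identities. We ask the converse
question: Do such identities imply {\em all\/} others, and how many colours
are needed?

For maximal minors, it is classical that the Pl\"ucker relations suffice. For
$t\times t$ minors which are not maximal, cubic relations are needed too. Bruns,
Conca and Varbaro \cite{BCV} conjectured a generating set of quadrics and
cubics, and the case $t=2$ was proved in \cite{HPPRS}. For symmetric and
skew-symmetric matrices, see \cite{DMN} for degree bounds which grow with the
size of the matrix.

We treat all irreducible representations, as well as these two kinds of
matrices, in the following way:
\begin{itemize}
\item We recolour one edge in each of $k$ superposed matchings. This gives an
identity with $k$ factors.
\item We read this identity as a linear equation on a tensor power, given by
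an invariant operator.
\item We solve these equations, either near a highest weight vector or in a
Gelfand--Tsetlin basis.
\end{itemize}

Several ingredients come from earlier work. The passage to tensor powers and
to predecessors of a shape is used in \cite{BCV}. Charts at a highest weight
vector and projections onto faces are standard tools for group
compactifications \cite{DP,Timashev}. Millson and Toledano Laredo \cite{MTL}
studied our operators $\kappa$ on weight spaces by Gelfand--Tsetlin branching.
Generators of centralizer algebras for special representations go back to
Schur and Brauer; see also \cite{LZ,Wenzl}.

Section~\ref{expo} states the theorems, and Section~\ref{background} collects
the facts we quote. Section~\ref{bijection} gives the bijection. In
Section~\ref{immanants} we prove the theorem on immanants, and in
Section~\ref{general} we pass to arbitrary reductive groups.
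Sections~\ref{symmetric} and \ref{pfaffians} deal with symmetric minors and
Pfaffians.

\section{Exposition of identities and results}
\label{expo}

We work over $\C$. Let $U$ be a space of homogeneous polynomials of the same
degree. By its {\em ideal of relations\/} we mean the kernel $\mathcal J$ of
the map from $\Sym(U)$ to the polynomial ring. So linear dependencies between
the given polynomials are already built in.

Let $X=(x_{ij})$ be a generic $n\times n$ matrix. Let $\la$ be a partition of
$t\geq1$ with at most $n$ parts, and let $\chi^\la$ be the corresponding
character of the symmetric group $S_t$. For words $I,J\in\{1,\dots,n\}^t$
(letters may be repeated), the {\em $\la$-immanant\/} is
\[
[I|J]=\sum_{\sigma\in S_t}\chi^\la(\sigma)\prod_{u=1}^t x_{I(u),J(\sigma(u))}.
\]
The shape $(1^t)$ gives minors, and the shape $(t)$ gives permanents.

Given words $I_1,\dots,I_k$, choose a position $p_c$ in each $I_c$, and read
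$c$ modulo $k$. Let $I_c^{\pm p}$ be the word obtained from $I_c$ by replacing
the letter $I_c(p_c)$ by $I_{c\pm1}(p_{c\pm1})$. For a skew-symmetric matrix
$Z$ and a word $I$ of even length, let $\Pf(I)$ be the Pfaffian of
$(z_{I(u),I(u')})_{u,u'}$.

\begin{lem}[Exchange identities]
\label{lem:exchange}
Summing over all choices $p$ of positions, we have
\begin{align}
\sum_p\prod_{c=1}^k[I_c^{+p}|J_c]&=\sum_p\prod_{c=1}^k[I_c|J_c^{-p}],
\tag{$E_k$}\\
\sum_p\prod_{c=1}^3\Pf(I_c^{+p})&=\sum_p\prod_{c=1}^3\Pf(I_c^{-p}).
\tag{$P$}
\end{align}
The factors may have different sizes.
\end{lem}

For minors with $J_1=J_2$, identity $(E_2)$ is the sum of the Pl\"ucker
relations which exchange one row. Our first theorem says that the same two
identities serve for every shape.

\begin{thm}
\label{thm:immanants}
Let $\mathcal J$ be the ideal of relations among the $\la$-immanants of $X$,
and let $\mathcal J'$ be the ideal generated by $(E_2)$ and $(E_3)$. Then
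$\mathcal J_d=\mathcal J'_d$ for all sufficiently large degrees $d$.
\end{thm}

Hence every relation follows from $(E_2)$ and $(E_3)$ if we may cancel a power
of one nonzero immanant, chosen at will. By \cite[Observation~4]{FK}, the same
holds for Jacobi--Trudi matrices with distinct entries $h_m$, $m>0$, whose
minors are skew Schur functions.

The $\la$-immanants span the matrix coefficients of the irreducible
$\GL_n$-module $V_\la$. With $E_{ij}$ the usual basis of $\gl_n$, set
\[
\Omega=\sum_{i,j}E_{ij}\otimes E_{ji},\qquad
\Theta=\sum_{i,j,l}E_{ij}\otimes E_{jl}\otimes E_{li}.
\]
We obtain a form of Schur--Weyl duality for every irreducible module.

\begin{cor}
\label{cor:duality}
For all sufficiently large $d$, the algebra $\End_{\GL_n}(V_\la^{\otimes d})$
is generated by $S_d$, by $\Omega$ on the first two factors, and by $\Theta$ on
the first three.
\end{cor}

\begin{rem}
Small degrees must be excluded. For $\la=(2,1)$ and $n=3$, the algebra
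$\End_{\GL_3}(V_\la^{\otimes2})$ is not commutative, whereas $S_2$ commutes
with $\Omega$. Our proof gives no explicit bound for $d$.
\end{rem}

Now let $\rho$ be an irreducible representation of a connected reductive group
$G$ on a space $V$, with highest weight $\la$. Let $\cM\subseteq\End(V)$ be the
closure of $\C^*\rho(G)$. Let $\cM_k$ be the zero set of the forms of degree at
most $k$ which vanish on $\cM$. The {\em support\/} of $\la$ consists of the
nodes $i$ of the Dynkin diagram with $\langle\la,\alpha_i^\vee\rangle>0$.

\begin{dfn}
A {\em fork of length\/} $r\geq1$ consists of distinct nodes
$i_0,\dots,i_{r-1},j,j'$ such that $i_0,\dots,i_{r-1},j$ and
$i_0,\dots,i_{r-1},j'$ are paths with simple edges, and $i_0$ is the only one of
these nodes in the support of $\la$. Set $k(\la)=r+2$, where $r$ is the greatest
length of a fork, and $k(\la)=2$ if there is no fork.
\end{dfn}

\begin{thm}
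\label{thm:general}
For $k\geq2$, we have $\cM_k=\cM$ if and only if $k\geq k(\la)$.
\end{thm}

So quadrics always suffice in types $F_4$ and $G_2$, and cubics in types $A$,
$B$ and $C$. The largest value of $k(\la)$ is $n$ in type $D_n$, and $n-1$ in
type $E_n$. These are the degrees of Brauer's extra invariant for
$\mathrm{SO}_{2n}$ and of Wenzl's extra generator for the minuscule modules of
$E_6$ and $E_7$ \cite{Wenzl}. Note that Theorem~\ref{thm:general} is a statement
about sets; for schemes, see Remark~\ref{rem:regular}.

The last two theorems hold in all degrees, without cancellation. Let $Y$ be a
generic symmetric $n\times n$ matrix, and let $U_t$ be the span of its
$t\times t$ minors. We allow all sizes at once, and record them by variables
$z_t$.

\begin{thm}
\label{thm:symmetric}
The identities $(E_2)$ for pairs of minors of $Y$ generate the kernel of
\[
\Sym(U_1\oplus\dots\oplus U_n)\to\C[Y][z_1,\dots,z_n],\qquad
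u\mapsto uz_t\quad(u\in U_t).
\]
In particular, for all $t$ and $n$, the ideal of relations among the $t\times t$
minors of $Y$ is generated by quadrics.
\end{thm}

\begin{thm}
\label{thm:pfaffians}
For all $t$ and $n$, the ideal of relations among the Pfaffians of size $2t$ of
a generic skew-symmetric $n\times n$ matrix is generated by the cubics $(P)$.
\end{thm}

\section{Background and definitions}
\label{background}

We use the double commutant theorem in the following form.

\begin{obs}
\label{obs:commutant}
Let $W$ be a module for a reductive group $L$, and let $A$ be a commutative
$\C$-algebra. An element of $\End(W)\otimes A$ commutes with $\End_L(W)$ if and
only if it is an $A$-linear combination of operators from $L$. In particular,
\[
\cM_k=\{a\in\End(V):\ a^{\otimes k}\text{ commutes with }\End_G(V^{\otimes k})\}.
\]
\end{obs}

We need two more classical theorems; see \cite[Chapters 9 and 10]{Procesi}.
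By {\em Kostant's theorem}, the equations
$\Omega(x\otimes x)=(\sum\la_i^2)\,x\otimes x$ generate the ideal of the cone of
highest weight vectors in $V_\la$. By the {\em first fundamental theorem}, the
$\GL(F)$-endomorphisms of a tensor product of copies of $F$ and $F^*$ are
generated by the transpositions of two like factors and the maps
$F\otimes F^*\to\C\to F\otimes F^*$ on two unlike factors.

Next we recall {\em skew Howe duality\/} \cite[Theorem~4.1.1]{Howe}. Regard
$(\bigwedge\C^n)^{\otimes m}$ as the exterior algebra on generators $\xi_{ic}$,
where $1\leq i\leq n$ and $1\leq c\leq m$ is the colour. Then $\gl_m$ acts by
$F_{cc'}=\sum_i\xi_{ic}\,\partial/\partial\xi_{ic'}$, and
\begin{equation}
\label{eq:howe}
\Bigl(\bigwedge\C^n\Bigr)^{\otimes m}=\bigoplus_\Gamma V_{\Gamma'}\otimes L_\Gamma.
\end{equation}
Here $\Gamma$ has at most $m$ parts, each at most $n$, its conjugate is
$\Gamma'$, and $L_\Gamma$ is the irreducible $\gl_m$-module of highest weight
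$\Gamma$. The weight spaces of $\gl_m$ are the products
$\bigwedge^{t_1}\C^n\otimes\dots\otimes\bigwedge^{t_m}\C^n$. Write
$\Omega^{cc'}$ for $\Omega$ acting on the factors $c\neq c'$. Moving the
derivatives to the right gives
\begin{equation}
\label{eq:kappa}
\kappa_{cc'}:=F_{cc'}F_{c'c}=F_{cc}-\Omega^{cc'}.
\end{equation}

Write $\mu\prec\la$ if $\mu$ has one entry fewer than $\la$ and
$\la_i\geq\mu_i\geq\la_{i+1}$ for all $i$. Write $\unrhd$ for the dominance order
on partitions of the same number, and $\eps_i$ for the unit vectors. The
{\em Gelfand--Tsetlin basis\/} of $L_\Gamma$ is indexed by patterns
$P^1\prec\dots\prec P^m=\Gamma$. It has the following properties
\cite[Section~2]{Molev}:
\begin{itemize}
\item It is adapted to the chain $\gl_1\subset\dots\subset\gl_m$. A basis vector
lies in a $\gl_c$-submodule of type $P^c$, and $F_{cc}$ acts on it by
$|P^c|-|P^{c-1}|$.
\item $F_{c,c+1}$ maps a pattern to a linear combination of all patterns obtained
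by raising one entry of row $c$ by $1$, and {\em all these coefficients are
nonzero}. The same holds for $F_{c+1,c}$ and lowering.
\item The Casimir operator $C_c=\sum_{b,b'\leq c}F_{bb'}F_{b'b}$ acts by
$\gamma(P^c)$, where $\gamma(P)=\sum_iP_i(P_i+c+1-2i)$.
\end{itemize}
For $i\neq j$ we have
\begin{equation}
\label{eq:casimir}
\gamma(P+\eps_i-\eps_j)-\gamma(P)=2(P_i-P_j+j-i+1).
\end{equation}
Once its two neighbouring rows are fixed, the entries of a row range over
independent intervals. This has the following consequence.

\begin{obs}
\label{obs:kappa}
The operator $\kappa_{c,c+1}$ changes only row $c$, either not at all or by some
$\eps_i-\eps_j$. For $i\neq j$ the coefficient is nonzero whenever the result is
a pattern.
\end{obs}

\section{Bijective proof of Lemma~\ref{lem:exchange}}
\label{bijection}

\begin{proof}
A term on the left of $(E_k)$ is given by $p$ and permutations
$\sigma_1,\dots,\sigma_k$. View it as a superposition of $k$ matchings from rows
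to columns, in colours $1,\dots,k$. Set $q_c=\sigma_c(p_c)$. Colour $c$ has one
marked edge, which joins row $I_{c+1}(p_{c+1})$ to column $J_c(q_c)$.

Give this edge the colour $c+1$. Now the marked edge of colour $c$ joins row
$I_c(p_c)$ to column $J_{c-1}(q_{c-1})$. This is the term on the right given by
$q$ and the same permutations. The monomial and the character values are
unchanged, and $(p,\sigma)\mapsto(q,\sigma)$ is a bijection.

For $(P)$, a term is given by $p$ and three perfect matchings of the positions.
Let $q_c$ be the partner of $p_c$. The same recolouring leads to the term on the
right given by $q$ and the same matchings, with the same sign.
\end{proof}

\section{Proof of Theorem~\ref{thm:immanants}}
\label{immanants}

Let $V=V_\la$. The $\la$-isotypic part of $(\C^n)^{\otimes t}$ is a sum of copies
of $V$. Let $a\in\End(V)$ act on each copy, and as zero on the other isotypic
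parts. For $a=\rho(X)$, the $(I,J)$ entry of this operator is a fixed nonzero
multiple of $[I|J]$. This identifies the span of the $\la$-immanants with the
linear forms on $\End(V)$, and $\mathcal J$ with the ideal of $\cM$ in
$S=\C[\End(V)]$.

The operator $\Omega$ (for $k=2$) or $\Theta$ (for $k=3$) maps the basis tensor
$(J_1,\dots,J_k)$ to $\sum_p(J_1^{-p},\dots,J_k^{-p})$. Its transpose does the
same with $+p$. So $\mathcal J'$ is generated by the entries of
\[
[\Omega,a\otimes a]\qquad\text{and}\qquad[\Theta,a\otimes a\otimes a].
\]

\begin{proof}[Proof of Theorem~\ref{thm:immanants}]
Let $v$ be a highest weight vector. Let $v^*$ be the linear form which is $1$ on
$v$ and $0$ on the other weight spaces, and set $\Delta(a)=v^*av$. We shall show
that
\begin{equation}
\label{eq:local}
\mathcal J\text{ maps to zero in }A=(S/\mathcal J')[\Delta^{-1}].
\end{equation}
This suffices. Indeed, the radical of the annihilator of the finitely generated
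module $\mathcal J/\mathcal J'$ then contains $\Delta$. It is stable under
$\GL_n\times\GL_n$, which acts irreducibly on the linear forms. So it contains
all linear forms, and $\mathcal J/\mathcal J'$ vanishes in large degrees.

Let $a\in\End(V)\otimes A$ be the generic point. We must show $f(a)=0$ for
$f\in\mathcal J$. We may multiply $a$ by units of $A$, and on either side by
elements of $\GL_n(A)$. Let $\ell_1>\dots>\ell_s$ be the distinct numbers among
$\la_1,\dots,\la_n$. They divide $\{1,\dots,n\}$ into blocks $B_1,\dots,B_s$,
and $\C^n$ into summands $F_1,\dots,F_s$. Set $L=\prod_b\GL(F_b)$.

\smallskip
\noindent{\bf Step 1: Normalization.}
Scale $a$ so that $v^*av=1$. Since $a\otimes a$ commutes with $\Omega$, the
vector $av$ satisfies Kostant's equations. So it is an $A$-valued point of the
big cell of the flag variety: We have $av=u^-v$ for a block lower unitriangular
matrix $u^-$ over $A$. Dually, $v^*a=v^*u^+$ with $u^+$ block upper
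unitriangular. Replacing $a$ by $(u^-)^{-1}a(u^+)^{-1}$, we get
\begin{equation}
\label{eq:normal}
av=v,\qquad v^*a=v^*.
\end{equation}

\noindent{\bf Step 2: Separating the blocks.}
Suppose that an operator commutes with $a^{\otimes k}$. Insert $v$ into its first
factor and apply $v^*$ there. By \eqref{eq:normal}, the result commutes with
$a^{\otimes(k-1)}$. Set
\[
\Omega_{bc}=\sum_{i\in B_b,\,j\in B_c}E_{ij}\otimes E_{ji}.
\]
Since $v^*E_{ij}v=\delta_{ij}\la_i$, this contraction takes $\Theta$ to
$\Omega'=\sum_{b,c}\ell_b\Omega_{bc}$. It takes $\Omega$ to
$H_1=\sum\la_iE_{ii}$, and $\Omega'$ to $H_2=\sum\la_i^2E_{ii}$.

Commutation with $H_1\otimes1$ and with $H_2\otimes1$ multiplies $\Omega_{bc}$ by
$\ell_b-\ell_c$ and by $\ell_b^2-\ell_c^2$, respectively. For $b\neq c$, these
two numbers determine $(b,c)$. Taking eigencomponents of $\Omega$ and $\Omega'$,
we see that $a\otimes a$ commutes with
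\begin{equation}
\label{eq:operators}
\Omega_{b,b+1},\qquad\sum_c\Omega_{cc},\qquad\sum_c\ell_c\Omega_{cc}.
\end{equation}

\noindent{\bf Step 3: Reduction to $L$.}
Let $\n_b\cong F_{b+1}\otimes F_b^*$ be the span of the $E_{ji}$ with $i\in B_b$
and $j\in B_{b+1}$. For such indices,
$v^*E_{ij}E_{j'i'}v=(\ell_b-\ell_{b+1})\delta_{ii'}\delta_{jj'}$. Let
$y\in\n_b$. In the equation
$(a\otimes a)\Omega_{b,b+1}=\Omega_{b,b+1}(a\otimes a)$, insert $yv$ into the
first factor and apply $v^*$. This gives
\[
(\ell_b-\ell_{b+1})\,ay=\sum_{i\in B_b,\,j\in B_{b+1}}(v^*E_{ij}ayv)\,E_{ji}\,a.
\]
Thus there are $\varphi_b\in\End(\n_b)\otimes A$ with $ay=\varphi_b(y)a$.

The spaces $\n_b$ generate the Lie algebra of strictly block lower triangular
matrices. So $V$ has a basis of vectors $y_1\cdots y_mv$ with $y_i\in\n_{b_i}$,
and $a$ maps such a vector to $\varphi_{b_1}(y_1)\cdots\varphi_{b_m}(y_m)v$.
This rule defines a polynomial map $\Psi:\bigoplus_b\End(\n_b)\to\End(V)$ with
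$a=\Psi(\varphi)$. For $g\in L$, the operator $\Psi(\Ad g)$ is a multiple of
$\rho(g)$. Hence $f\circ\Psi$ vanishes on $\Ad L$. It remains to show that every
polynomial which vanishes on $\Ad L$ vanishes at $\varphi$.

\smallskip
\noindent{\bf Step 4: The equations for $L$.}
The map $y\mapsto yv$ embeds $\n_b$ in $V$, and $a$ restricts to $\varphi_b$. For
$i,j\in B_c$, the operator $E_{ij}$ restricts to
$\operatorname{ad}E_{ij}+\ell_c\delta_{ij}$. So, up to an additive scalar,
$\Omega_{cc}$ acts on $\n_b\otimes\n_{b'}$ as follows:
\begin{itemize}
\item for $b'=b$ and $c=b$ or $c=b+1$, as the transposition of the two factors
$F_b^*$ or $F_{b+1}$, respectively;
\item for $\{b,b'\}=\{c-1,c\}$, as the negative of
$F_c\otimes F_c^*\to\C\to F_c\otimes F_c^*$;
\item otherwise, as zero.
\end{itemize}
By \eqref{eq:operators} and $\ell_b\neq\ell_{b+1}$, the operator
$\varphi_b\otimes\varphi_{b'}$ commutes with each of these separately. By the
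first fundamental theorem, every product
$\varphi_{b_1}\otimes\dots\otimes\varphi_{b_m}$ therefore commutes with
$\End_L(\n_{b_1}\otimes\dots\otimes\n_{b_m})$. By
Observation~\ref{obs:commutant}, it is a linear combination of operators from
$L$.

The centre of $L$ scales the spaces $\n_b$ independently. So the ideal of
$\Ad L$ is spanned by polynomials which are homogeneous in each $\varphi_b$. Such
a polynomial is a linear form in some
$\varphi_{b_1}\otimes\dots\otimes\varphi_{b_m}$, and hence vanishes at $\varphi$.
This proves \eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:duality}]
The dual of the space of forms of degree $d$ is the commutant of the symmetric
group in $\End(V^{\otimes d})$. The annihilator of $\mathcal J_d$ is the span of
the operators $\rho(g)^{\otimes d}$. The annihilator of $\mathcal J'_d$ is the
commutant of the algebra generated by the symmetric group, $\Omega$ and $\Theta$.
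This algebra is closed under adjoints for a unitarily invariant inner product,
so it equals its double commutant. Now use $\mathcal J_d=\mathcal J'_d$.
\end{proof}

\section{The question for arbitrary reductive groups}
\label{general}

We may assume that $G$ is semisimple, with Lie algebra $\g$ and Chevalley
generators $e_i,f_i$. Fix the corresponding compact form $K$ and a $K$-invariant
inner product on $V$. In this section, $\Omega\in\g\otimes\g$ is the tensor dual
to the Killing form. By Observation~\ref{obs:commutant}, $\cM_k$ is closed under
products and adjoints, and $\cM\subseteq\cM_{k+1}\subseteq\cM_k$.

For a set $I$ of nodes, let $\g_I$ be generated by the $e_i,f_i$ with $i\in I$.
Let $V_I=U(\g_I)v$, where $v$ is a highest weight vector. This is an irreducible
$\g_I$-module, and it is the space of invariants of the nilradical of the
standard parabolic subalgebra of type $I$. The orthogonal projection $\pi_I$
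onto $V_I$ is a limit of rescaled torus elements, so $\pi_I\in\cM$.

Call $I$ {\em reduced\/} if each of its components meets the support of $\la$.
Then $\g_I$ acts faithfully on $V_I$. Dropping the other components does not
change $V_I$.

\begin{lem}
\label{lem:face}
Let $W\neq0$ be a subspace of $V$ such that $W\otimes W$ is stable under
$\Omega$. Then $W=gV_I$ for some $g\in K$ and some reduced $I$.
\end{lem}

\begin{proof}
Let $\mathfrak p$ be the Lie algebra of the stabilizer of $W$. Choose
$y_1,\dots,y_m$ spanning a complement of $\mathfrak p$, and complete them by a
basis of $\mathfrak p$. The first $m$ dual vectors $y^1,\dots,y^m$ span
$\mathfrak p^\perp$. By assumption, $\sum_{i\leq m}y_i\otimes y^i$ induces the
zero map $W\otimes W\to(V/W)\otimes V$. The maps $y_i:W\to V/W$ are linearly
independent. So $\mathfrak p^\perp$ kills $W$, and in particular
$\mathfrak p^\perp\subseteq\mathfrak p$.

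Write $\mathfrak p=\mathfrak l\oplus\mathfrak u$, where $\mathfrak l$ belongs to a
reductive subgroup and $\mathfrak u$ to the unipotent radical. The Killing form
is nondegenerate on $\mathfrak l$, and $\mathfrak u\perp\mathfrak p$. Hence
$\mathfrak p^\perp=\mathfrak u$ and $\dim\g=\dim\mathfrak l+2\dim\mathfrak u$. So
the unipotent part of a Borel subalgebra of $\mathfrak p$ has dimension
$(\dim\g-\operatorname{rank}\mathfrak l)/2$. This cannot exceed
$(\dim\g-\operatorname{rank}\g)/2$. Therefore the ranks agree, and we have a
Borel subalgebra of $\g$.

Thus $\mathfrak p$ is parabolic, and some element of $K$ makes it standard. Then
$W$ is a nonzero $\mathfrak l$-submodule of the irreducible module
$V^{\mathfrak u}=V_I$.
\end{proof}

Let $\sigma:I\to I'$ be an isomorphism of reduced subdiagrams which preserves the
numbers $\langle\la,\alpha_i^\vee\rangle$. It induces an isomorphism
$\g_I\to\g_{I'}$. Define $a_\sigma\in\End(V)$ to be zero on $V_I^\perp$, and set
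$a_\sigma(uv)=\sigma(u)v$ for $u\in U(\g_I)$.

\begin{lem}
\label{lem:sigma}
Every nonzero $a\in\cM_2$ lies in $\C^*\rho(G)\,a_\sigma\,\rho(G)$ for some
$\sigma$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:face} to the images of $a$ and of its adjoint. After
multiplying by elements of $K$, the map $a$ is zero on $V_I^\perp$ and is an
isomorphism $V_I\to V_{I'}$, with $I$ and $I'$ reduced.

On $V_I\otimes V_I$, the operator $\Omega$ is a scalar plus a nondegenerate tensor
$\Omega_I\in\g_I\otimes\g_I$, which has trace zero. So $a\otimes a$ conjugates
$\Omega_I$ to $\Omega_{I'}$. Comparing the spans of the first tensor factors, we
see that $a$ conjugates $\g_I\subseteq\End(V_I)$ to
$\g_{I'}\subseteq\End(V_{I'})$. Multiply $a$ by an element of the subgroup
belonging to $\g_{I'}$, so that this isomorphism preserves the Chevalley
generators. Then $a$ is a multiple of some $a_\sigma$.
\end{proof}

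\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $k\geq k(\la)$, and suppose that $a_\sigma\in\cM_k$. If $\sigma$ fixes every
node of $I$, then $a_\sigma=\pi_I\in\cM$. By Lemma~\ref{lem:sigma}, it is enough
to exclude the other case.

So choose a shortest path $Q=(i_0,\dots,i_r)$ in $I$ from the support of $\la$ to
a node moved by $\sigma$. If $r\geq1$, then $i_0,\dots,i_{r-1},i_r,\sigma(i_r)$
is a fork. Indeed, only the simplicity of the edges needs checking. For $r=1$ the
two edges have the same multiplicity, and a connected diagram has at most one
multiple edge. For $r\geq2$ the node $i_{r-1}$ has three neighbours, so its
component is simply laced. Hence $k\geq r+2$, and this also holds for $r=0$.

We have $\g_Q=\fsl_{r+2}$ and $V_Q=\Sym^m\C^{r+2}$ with $m>0$. So
$V_Q^{\otimes(r+2)}$ contains a nonzero $\g_Q$-invariant. Its product with
$v^{\otimes(k-r-2)}$ is a highest weight vector for $G$. Its weight is
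$k\la-\beta$, where $\beta$ involves exactly the simple roots in $Q$. The operator
$a_\sigma^{\otimes k}$ maps it to a nonzero highest weight vector of weight
$k\la-\sigma\beta\neq k\la-\beta$. So $a_\sigma^{\otimes k}$ does not commute with
the isotypic projections, a contradiction.

Conversely, let $2\leq k\leq r+1$, where $r$ is the length of a fork. Set
$I_0=\{i_0,\dots,i_{r-1}\}$ and $I=I_0\cup\{j\}$. Let $\sigma$ fix $I_0$ and send
$j$ to $j'$. The preceding paragraph shows that $a_\sigma\notin\cM_{r+2}$, so
$a_\sigma\notin\cM$. We claim that $a_\sigma\in\cM_k$.

Here $V_I=\Sym^m\C^{r+2}$ and $V_{I_0}=\Sym^m\C^{r+1}$. By Pieri's rule, the
shapes in $V_I^{\otimes k}$ have at most $k\leq r+1$ rows. So their highest
weight vectors lie in $V_{I_0}^{\otimes k}$. Hence $V_I^{\otimes k}$ is spanned
by vectors $uw$ with $u\in U(\g_I)$ and $w\in V_{I_0}^{\otimes k}$. Every
$h\in\End_G(V^{\otimes k})$ commutes with $\pi_I^{\otimes k}$ and
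$\pi_{I_0}^{\otimes k}$, and $a_\sigma$ is the identity on $V_{I_0}$. Thus
\[
a_\sigma^{\otimes k}h\,uw=\sigma(u)\,hw=h\,a_\sigma^{\otimes k}uw.
\]
Both products vanish on the kernel of $\pi_I^{\otimes k}$, so the claim follows.
\end{proof}

\begin{rem}
\label{rem:regular}
If the support of $\la$ is the whole diagram, then $\cM$ is the cone over the
wonderful compactification \cite{DP}, and the quadrics define the latter even as
a scheme.

To see this, normalize $a$ as in Step~1 of Section~\ref{immanants}; Kostant's
theorem holds in all types. By \cite{PRV}, the $G$-maps $\psi:V\otimes\g\to V$
correspond, via $y\mapsto v^*\psi(v\otimes y)$, to the forms of weight zero on
$\g$ which are killed by all $e_i^{\langle\la,\alpha_i^\vee\rangle+1}$. Here
these are all forms of weight zero. Write $\Omega=\sum y_i\otimes y^i$ and
contract the operators $\sum\psi(\,\cdot\otimes y_i)\otimes y^i$ as in Step~2.
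This shows that $a$ commutes with the Cartan subalgebra. So $a\otimes a$ commutes
with each $e_i\otimes f_i$, and Step~3 gives $af_i=c_if_ia$ with $c_i\in A$. Thus
$a$ acts on the weight $\la-\sum m_i\alpha_i$ by $\prod c_i^{m_i}$. It is an
$A$-valued point of the closure of the rescaled torus, hence of $\cM$.
\end{rem}

\section{Minors of a symmetric matrix}
\label{symmetric}

Fix sizes $t=(t_1\geq\dots\geq t_d\geq1)$. We use $2d$ colours: $2k-1$ for the
rows and $2k$ for the columns of the $k$-th minor. Write $\bar c$ for the other
colour in the pair of $c$. Let $\cT$ be the space of weight
$(t_1,t_1,\dots,t_d,t_d)$ in \eqref{eq:howe}. Let $\cU\subseteq\cT$ be spanned by
the tensors
\[
\prod_{k=1}^d\Bigl(\sum_{i,j}y_{ij}\,\xi_{i,2k-1}\,\xi_{j,2k}\Bigr)^{t_k},
\qquad (y_{ij})\text{ a symmetric complex matrix}.
\]
Up to a common factor, their coordinates are the products of $d$ minors of sizes
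$t$. So the linear relations among these products form the annihilator of $\cU$.

Let $\cN\subseteq\cT$ be the space of solutions of
\begin{equation}
\label{eq:N}
F_{2k-1,2k}\,x=0,\qquad\kappa_{cc'}\,x=\kappa_{\bar c\bar c'}\,x
\quad(c,c'\text{ in different pairs}).
\end{equation}
The first equations hold on $\cU$ because $y_{ij}=y_{ji}$. They are linear
dependencies among the minors in a single factor. By \eqref{eq:kappa}, the second
equations are the identities $(E_2)$ for two of the factors, one of them possibly
written as $[J|I]$ instead of $[I|J]$. Hence $\cU\subseteq\cN$, and
Theorem~\ref{thm:symmetric} will follow from $\cU=\cN$.

By \eqref{eq:howe} we have $\cN=\bigoplus V_{\Gamma'}\otimes\cN_\Gamma$, where
$\cN_\Gamma$ is defined by \eqref{eq:N} in the corresponding weight space of
$L_\Gamma$. From now on $\la$ denotes a partition with $d$ entries, zeros
allowed. Set
\[
\tilde\la=(\la_1,\la_1,\dots,\la_d,\la_d),\qquad
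\la*\mu=(\la_1,\mu_1,\la_2,\dots,\mu_{d-1},\la_d).
\]
Call a partition with $k$ entries {\em admissible\/} if it dominates
$(t_1,\dots,t_k)$. A {\em predecessor\/} of $\la$ is an admissible $\mu\prec\la$.
Call two predecessors $\mu$ and $\mu+\eps_i-\eps_j$ {\em adjacent\/} if they have
a common predecessor.

\begin{lem}
\label{lem:connected}
Let $d\geq3$ and let $\la$ be admissible. Then any two predecessors of $\la$ are
joined by a chain of adjacent ones.
\end{lem}

\begin{proof}
Among the $\mu\prec\la$ of a given size, only the lexicographically largest has no
pair $i<j$ with $\mu_i<\la_i$ and $\mu_j>\la_{j+1}$. Let $\mu$ be any other
predecessor, and choose such a pair with $j$ maximal. Then
$\hat\mu=\mu+\eps_i-\eps_j$ is a larger predecessor. It suffices to find a
predecessor $\nu$ of $\mu$ with
\[
\nu_{i-1}>\mu_i\quad(\text{if }i>1),\qquad\nu_j<\mu_j\quad(\text{if }j<d-1),
\]
because then $\nu\prec\hat\mu$.

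Set $s=t_{d-1}$, so that $\mu_1\geq s\geq\mu_{d-1}$. Let $k\geq1$ be minimal with
$\mu_{k+1}\leq s$. We first try
\[
\nu=(\mu_1,\dots,\mu_{k-1},\ \mu_k+\mu_{k+1}-s,\ \mu_{k+2},\dots,\mu_{d-1})\prec\mu.
\]
It is admissible, since for $l\geq k$ we have
\begin{equation}
\label{eq:sums}
\nu_1+\dots+\nu_l=\mu_1+\dots+\mu_{l+1}-s\geq t_1+\dots+t_l.
\end{equation}

Suppose $j<d-1$. By the maximality of $j$,
\[
t_d=|\la|-|\mu|=\sum_{l\leq j}(\la_l-\mu_l)+\la_{j+1}>\la_{j+1}\geq\mu_{j+1}.
\]
So $\mu_{j+1}<s$, and $j\geq k$. If $j=k$, this gives $\nu_j<\mu_j$. If $j>k$,
then $\nu_j=\mu_{j+1}\leq\la_{j+1}<\mu_j$.

Suppose $i>1$. Then $\mu_{i-1}\geq\la_i>\mu_i$, so $\mu$ is not constant. Since
$|\mu|\geq(d-1)s$, we get $\mu_1>s$. Hence $\mu_k>s$ and $\nu_k>\mu_{k+1}$. It
follows that $\nu_{i-1}>\mu_i$ if $i-1\leq k$.

If $i-1>k$, replace $\nu$ by $\nu-\eps_k+\eps_{i-1}$. This still interlaces
$\mu$, and it satisfies both required inequalities. The partial sums with
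$k\leq l\leq i-2$ have dropped by $1$. But for these $l$, the inequality
\eqref{eq:sums} is strict. Indeed, $\mu_{l+2},\dots,\mu_{d-1}$ are at most $s$,
and one of them is $\mu_i<\mu_{i-1}\leq s$, so their sum is less than
$t_{l+2}+\dots+t_{d-1}$. Thus the new $\nu$ is admissible.
\end{proof}

\begin{lem}
\label{lem:symmetric}
Let $0\neq x\in\cN_\Gamma$. Then $\Gamma=\tilde\la$ for an admissible $\la$, and
$x$ spans $\cN_\Gamma$. If $d\geq2$, then $x$ has a nonzero
$\gl_{2d-2}$-component of type $\tilde\mu$ for every predecessor $\mu$ of $\la$.
In this component, row $2d-1$ of every pattern is $\la*\mu$.
\end{lem}

\begin{proof}
For $d=1$, the first equation of \eqref{eq:N} gives $\Gamma=(t_1,t_1)$. Let
$d\geq2$, and denote the last four colours by $o<p<q<r$. The equations for the
first $d-1$ pairs involve only $\gl_p$. By induction,
\[
x=\sum_\mu\phi_\mu\otimes b_\mu.
\]
Here $\mu$ is admissible, $\phi_\mu$ spans $\cN_{\tilde\mu}$, and $b_\mu$ is a
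linear combination of the {\em middle rows\/} $P$ with
$\tilde\mu\prec P\prec\Gamma$.

\smallskip
\noindent{\bf Step 1: The shape.}
The vector $x$ is invariant under the algebra $\fsl_2$ of each pair. So
$F_{qr}b_\mu=F_{rq}b_\mu=0$. On our weight space we have, up to additive scalars,
\[
C_q-C_p=2\sum_{c\leq p}\kappa_{qc},\qquad
C_r-C_q=2\sum_{c\leq p}\kappa_{rc}+2\kappa_{rq}.
\]
By \eqref{eq:N}, the right-hand sides agree on $x$. So $x$ is an eigenvector of
$2C_q-C_p-C_r$. Hence all middle rows occurring in $b_\mu$ have the same value
$\gamma(P)$.

Suppose that $P$ occurs in $b_\mu$ and that $P+\eps_i$ is a middle row, too. The
coefficient of $P+\eps_i$ in $F_{qr}b_\mu$ comes from $P$ and from the rows
$P+\eps_i-\eps_j$ with $j\neq i$. Since $P+\eps_i$ is a partition,
\eqref{eq:casimir} is nonzero, so the latter rows do not occur in $b_\mu$. Thus
the coefficient is nonzero, a contradiction.

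So $P$ is the entrywise largest middle row. The same argument with $F_{rq}$ shows
that it is the smallest. Hence there is only one middle row, which means that
every column of $\Gamma/\tilde\mu$ has length $0$ or $2$. We conclude that
$\Gamma=\tilde\la$ with $\mu\prec\la$, and that $b_\mu$ is a scalar $a_\mu$ times
the row $\la*\mu$. Since $(t_1,t_1,\dots,t_d,t_d)$ is a weight of
$L_{\tilde\la}$, we have $\la\unrhd t$. For $d=2$ we are done, because $(t_1)$ is
the only predecessor.

\smallskip
\noindent{\bf Step 2: Adjacent predecessors.}
Let $d\geq3$, and let $\mu$ and $\hat\mu$ be adjacent, with common predecessor
$\nu$. Suppose that $a_\mu\neq0$ and $a_{\hat\mu}=0$. Let $\mu^+$ and $\mu^-$ be
their entrywise maximum and minimum, and set
\[
R=(\mu_1^+,\mu_1^-,\dots,\mu_{d-1}^+,\mu_{d-1}^-).
\]
The middle rows between $\tilde\nu$ and $R$ are the rows $\alpha*\nu$, and those
between $R$ and $\tilde\la$ are the rows $\la*\alpha$, where
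$\alpha\in\{\mu^-,\mu,\hat\mu,\mu^+\}$. They span modules $B'$ and $B''$ for the
algebras $\fsl_2$ of the pairs $(o,p)$ and $(q,r)$. Both modules have weights
$-2,0,0,2$, so each is the sum of a trivial and an adjoint module.

Let $w$ be the component of $\kappa_{pq}x$ in which row $p-2$ is $\tilde\nu$ and
row $p$ is $R$. Since $\kappa_{pq}$ does not change row $q$, only the terms $\mu$
and $\hat\mu$ of $x$ can contribute. By induction, $\phi_\mu$ has a nonzero
component $\phi_\nu\otimes(\mu*\nu)$. Moreover, $R$ arises from $\tilde\mu$ by
raising one entry and lowering another. By Observation~\ref{obs:kappa}, $w$ is
therefore a nonzero multiple of
\[
\phi_\nu\otimes(\mu*\nu)\otimes(\la*\mu)\in\phi_\nu\otimes B'\otimes B''.
\]
The vector $\mu*\nu$ does not lie in the adjoint submodule of $B'$. Indeed, the
zero weight space of that submodule is spanned by $F_{po}(\mu^+*\nu)$, which
involves $\hat\mu*\nu$. The vector $\la*\mu$ is not invariant, since $F_{qr}$ does
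not kill it. So $\kappa_{pq}x$ has a nonzero component of type
(trivial, adjoint) under $\fsl_2\times\fsl_2$.

On the other hand, under commutation with $\fsl_2\times\fsl_2$, the component of
this type of the operator $\kappa_{pq}$ is
\[
\tfrac14(\kappa_{oq}+\kappa_{pq}-\kappa_{or}-\kappa_{pr}).
\]
It kills $x$ by \eqref{eq:N}. Since $x$ is invariant, $\kappa_{pq}x$ has no
component of this type, a contradiction.

By Lemma~\ref{lem:connected}, all $a_\mu$ are therefore nonzero. This applies to
every nonzero element of $\cN_\Gamma$, so $\cN_\Gamma$ has dimension one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symmetric}]
The $\GL_n$-module $\cU$ has the same character as the product
$U_{t_1}\cdots U_{t_d}\subseteq\C[Y]$. By Lemma~\ref{lem:symmetric}, it suffices
to show that this product contains $V_{\Gamma'}$ whenever $\Gamma=\tilde\la$ with
$\la\unrhd t$ and $\la_1\leq n$.

For $a\geq b\geq1$ we have $U_{a+1}U_{b-1}\subseteq U_aU_b$. This holds for minors
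of a generic matrix in characteristic zero \cite[Lemma~10.10]{BV}, and hence for
those of $Y$. It follows that
$U_{\la_1}\cdots U_{\la_d}\subseteq U_{t_1}\cdots U_{t_d}$. The product of the
leading principal minors of sizes $\la_1,\dots,\la_d$ is a highest weight vector
of weight $\Gamma'$. So $\cU=\cN$.
\end{proof}

\section{Pfaffians}
\label{pfaffians}

Set $\tau=2t$. Now we use $d$ colours, and $\cT$ is the space of weight
$(\tau,\dots,\tau)$ in \eqref{eq:howe}. Let $\cU$ be spanned by the tensors
$\prod_c(\sum_{i<j}z_{ij}\xi_{ic}\xi_{jc})^t$. Up to a common factor, their
coordinates are the products of $d$ Pfaffians.

The two sides of $(P)$ are given by $\Theta$ and its transpose, whose difference
is $\pm[\Omega^{12},\Omega^{23}]$. By \eqref{eq:kappa}, the annihilator of the
ideal generated by $(P)$ is, in degree $d$, the space $\cN\supseteq\cU$ of
symmetric tensors $x\in\cT$ with
\begin{equation}
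\label{eq:P}
[\kappa_{ab},\kappa_{bc}]\,x=0\qquad(a,b,c\text{ distinct}).
\end{equation}
Since $\tau$ is even, the factors are permuted by the permutation matrices in
$\GL_d$. So again $\cN=\bigoplus V_{\la'}\otimes\cN_\la$. In this section, a
predecessor of $\la$ is any $\mu\prec\la$ with $|\mu|=|\la|-\tau$. A partition is
{\em even\/} if all its parts are.

\begin{lem}
\label{lem:pfaffians}
Let $d\geq2$ and $0\neq x\in\cN_\la$. Then $\la$ is even, and $x$ spans
$\cN_\la$. Moreover, $x$ has a nonzero $\gl_{d-1}$-component of type $\mu$ for
every even predecessor $\mu$.
\end{lem}

\begin{proof}
For $d=2$ the weight space is a line, on which the transposition acts by
$(-1)^{\la_2}$. Let $d\geq3$. By induction, $x=\sum a_\mu\phi_\mu$, where $\mu$
runs over even predecessors and $\phi_\mu$ spans $\cN_\mu$. Let $\Sigma$ be the
set of $\mu$ with $a_\mu\neq0$. We claim:
\begin{itemize}
\item[$(*)$] Let $\mu\in\Sigma$ and $i\neq j$, with $\mu_i<\la_i$ and
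$\mu_j>\la_{j+1}$. Then $\mu+2\eps_i-2\eps_j\in\Sigma$, except possibly when
$j=i-1$ and $\mu_j=\mu_i+2$.
\end{itemize}

Set $R=\mu+\eps_i-\eps_j\prec\la$. An even $\nu\prec\mu$ satisfies $\nu\prec R$ if
$\nu_{i-1}\geq\mu_i+2$ (for $i>1$) and $\nu_j\leq\mu_j-2$ (for $j<d-1$). Outside
the exceptional case, such $\nu$ exist. Their sizes fill the even numbers from
$|\mu|-\mu_1$ to $|\mu|-\mu_{d-1}$, except that the first number is lost if $i>1$
and the last if $j<d-1$. In either of these cases $\mu$ is not constant, so
$\mu_1\geq\tau+2$ and $\mu_{d-1}\leq\tau-2$. Hence we can choose $\nu$ to be a
predecessor of $\mu$.

Summing \eqref{eq:P} over $a\leq d-2$ gives $[C_{d-1},\kappa_{d-1,d}]\,x=0$. Take
the component in which row $d-2$ is $\nu$ and row $d-1$ is $R$. The only even
partitions which can contribute are $\mu$ and $\mu+2\eps_i-2\eps_j$. By induction
and Observation~\ref{obs:kappa}, the contribution of $\mu$ is a nonzero vector
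times $\gamma(R)-\gamma(\mu)$. By \eqref{eq:casimir}, this number is positive for
$i<j$ and negative for $i>j$. So the other contribution is nonzero, which proves
$(*)$.

Choose $k$ with $\la_k\geq\tau\geq\la_{k+1}$. Repeated use of $(*)$ with $i<j$
shows that $\Sigma$ contains the lexicographically largest predecessor
\[
(\la_1,\dots,\la_{k-1},\ \la_k+\la_{k+1}-\tau,\ \la_{k+2},\dots,\la_d).
\]
This holds for every nonzero $x$, so $\cN_\la$ has dimension one. If $\la$ is
even, the exceptional case of $(*)$ cannot occur, and $\Sigma$ contains all even
predecessors.

Otherwise, the odd parts of $\la$ are exactly $\la_k$ and $\la_{k+1}$. We derive a
contradiction from $(*)$ alone. Reversing all sequences and subtracting their
entries from $2\tau$ preserves $(*)$, so we may assume $k>1$.

Choose $\mu\in\Sigma$ with $\mu_k$ maximal. By parity, $\mu_k<\la_k<\mu_{k-1}$. So
the pair $(i,j)=(k,k-1)$ must be exceptional, which means that $\mu_k=\la_k-1$
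and $\mu_{k-1}=\la_k+1$. Let $l\leq d-1$ be different from $k-1$ and $k$. Then
$\mu_l=\la_{l+1}$, since otherwise the pair $(k,l)$ would increase $\mu_k$. Also
$\mu_l=\la_l$, since otherwise the pair $(l,k-1)$ would lower $\mu_{k-1}$ below
$\la_k$. By parity, $l=k+1$ is then impossible, so $k=d-1$. But now
\[
(d-1)\tau=|\mu|=\la_1+\dots+\la_{d-3}+2\la_{d-1}\geq(d-1)\la_{d-1}>(d-1)\tau,
\]
because $\la_{d-1}\geq\tau$ is odd. This is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pfaffians}]
Abeasis and Del Fra \cite{AD} showed that the products of $d$ Pfaffians of size
$\tau$ span the sum of the modules $V_{\la'}$, where $\la$ runs over the even
partitions of $d\tau$ with at most $d$ parts, each at most $n$. So all these
modules occur in $\cU$. By Lemma~\ref{lem:pfaffians}, $\cN$ contains each of them
at most once, and nothing else. Hence $\cU=\cN$ for all $d\geq2$.
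\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} S.~Abeasis and A.~Del Fra, {\em Young diagrams and ideals of
Pfaffians}, Adv. Math. {\bf 35} (1980), 158--178.

\bibitem{BCV} W.~Bruns, A.~Conca and M.~Varbaro, {\em Relations between the minors
of a generic matrix}, Adv. Math. {\bf 244} (2013), 171--206.

\bibitem{BV} W.~Bruns and U.~Vetter, {\em Determinantal rings}, Lecture Notes in
Math. 1327, Springer, 1988.

\bibitem{DP} C.~De Concini and C.~Procesi, {\em Complete symmetric varieties},
Lecture Notes in Math. 996, Springer, 1983, 1--44.

\bibitem{DMN} A.~De Stefani, J.~Monta\~no and L.~N\'u\~nez-Betancourt, {\em Blowup
algebras of determinantal ideals in prime characteristic}, arXiv:2109.00592.

\bibitem{FK} M.~Fulmek and M.~Kleber, {\em Bijective proofs for Schur function
identities which imply Dodgson's condensation formula and Pl\"ucker relations},
Electron. J. Combin. {\bf 8} (2001), R16.

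\bibitem{Goulden} I.~P.~Goulden, {\em Quadratic forms of skew Schur functions},
European J. Combin. {\bf 9} (1988), 161--168.

\bibitem{Howe} R.~Howe, {\em Perspectives on invariant theory}, Israel Math. Conf.
Proc. {\bf 8} (1995), 1--182.

\bibitem{HPPRS} H.~Huang, M.~Perlman, C.~Polini, C.~Raicu and A.~Sammartano,
{\em Relations between the $2\times2$ minors of a generic matrix}, Adv. Math.
{\bf 386} (2021), 107807.

\bibitem{LZ} G.~I.~Lehrer and R.~B.~Zhang, {\em Strongly multiplicity free modules
for Lie algebras and quantum groups}, J. Algebra {\bf 306} (2006), 138--174.

\bibitem{MTL} J.~J.~Millson and V.~Toledano Laredo, {\em Casimir operators and
monodromy representations of generalised braid groups}, Transform. Groups
{\bf 10} (2005), 217--254.

\bibitem{Molev} A.~I.~Molev, {\em Gelfand--Tsetlin bases for classical Lie
algebras}, Handbook of Algebra, vol.~4, Elsevier, 2006, 109--170.

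\bibitem{PRV} K.~R.~Parthasarathy, R.~Ranga Rao and V.~S.~Varadarajan,
{\em Representations of complex semi-simple Lie groups and Lie algebras}, Ann. of
Math. {\bf 85} (1967), 383--429.

\bibitem{Procesi} C.~Procesi, {\em Lie groups: An approach through invariants and
representations}, Springer, 2007.

\bibitem{Timashev} D.~A.~Timashev, {\em Equivariant compactifications of reductive
groups}, Sb. Math. {\bf 194} (2003), 589--616.

\bibitem{Wenzl} H.~Wenzl, {\em On tensor categories of Lie type $E_N$, $N\neq9$},
Adv. Math. {\bf 177} (2003), 66--104.

\end{thebibliography}

\end{document}
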